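# Strictly toral dynamics via the Klein bottle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koropecki and Tal proved that a nonwandering homeomorphism of the torus homotopic to the identity, outside two degenerate cases, splits into bounded periodic disks and a fully essential continuum. We give a short, self-contained proof of this theorem and of their bounded disk theorem. The main step is to glue the boundary of a free disk to its image. This produces a Klein bottle, and an invariant disk whose trace on the bottle is orientable and meets the seam carries a nontrivial Lyapunov function.

## 1. Introduction

### Definitions and statements

Let $\pi:\mathbb R^2\to\mathbb T^2=\mathbb R^2/\mathbb Z^2$ be the projection. A *disk* is an open set homeomorphic to $\mathbb R^2$; closed disks are always called closed. For a disk $U\subset\mathbb T^2$, let $\mathcal D(U)$ be the diameter of a component of $\pi^{-1}(U)$. An open set is *inessential* if all its loops are null-homotopic in $\mathbb T^2$. A closed set is *fully essential* if its complement is inessential.

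A homeomorphism $f$ is *nonwandering* if every nonempty open set meets one of its forward iterates. A set $X$ is *invariant* if $f(X)=X$.

Let $f$ be a homeomorphism of $\mathbb T^2$ homotopic to the identity. Each lift $F$ to $\mathbb R^2$ preserves orientation and commutes with integer translations, so $F-\mathrm{id}$ is bounded. We call $f$

- *annular* if, for some lift $F$ and some nonzero $w\in\mathbb Z^2$, the numbers $\langle F^n(z)-z,w\rangle$ are bounded uniformly in $z\in\mathbb R^2$ and $n\in\mathbb Z$;
- *irrotational* if some lift $F$ has rotation set $\{0\}$, that is, $(F^n-\mathrm{id})/n\to0$ uniformly.

The set $\operatorname{Ine}(f)$ consists of the points having an open neighbourhood whose orbit is inessential. Equivalently, it is the union of all inessential invariant open sets. Its complement is $\operatorname{Ess}(f)$.

We prove the main theorem of [KT14] and the key theorem behind it, both at full strength.

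**Theorem A** (Koropecki–Tal). *Let $f$ be a nonwandering homeomorphism of $\mathbb T^2$ homotopic to the identity. Then one of the following holds.*

1. *For some $k\ge1$, $\operatorname{Fix}(f^k)$ is fully essential and $f^k$ is irrotational.*
2. *For some $k\ge1$, $f^k$ is annular.*
3. *$\operatorname{Ess}(f)$ is nonempty, connected and fully essential, and $\operatorname{Ine}(f)$ is a union of pairwise disjoint periodic disks $U$, with $\mathcal D(U)$ bounded by a constant depending only on the period of $U$.*

**Theorem B** (Koropecki–Tal). *Let $f$ be a nonwandering, non-annular homeomorphism of $\mathbb T^2$ homotopic to the identity. Then exactly one of the following holds.*

- (i) *There is $M$ such that $\mathcal D(U)<M$ for every invariant disk $U$.*
- (ii) *$\operatorname{Fix}(f)$ is fully essential and $f$ is irrotational.*

### Previous work

Theorem A refines a decomposition due to Jäger [Jä11]. The original proof [KT14] and its extension to higher genus [KT18] use Le Calvez's equivariant Brouwer theorem [LC05] and Jaulent's maximal isotopies [Ja14]. Under further rotational hypotheses, García-Sassi and Tal obtained bounds independent of the period [GT24, GT26]. The argument in [GT26] takes the bounded disk theorem as an input.

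The simplest earlier proof of boundedness that I know is due to Koropecki, Le Calvez and Tal [KLT19]. They deduce (i), when $\operatorname{Fix}(f)$ is inessential, from their *triple boundary lemma* by counting translates.

Most of their work lies in a maximal cross-cut lemma, which goes back to [KLN15]. One orders a possibly infinite family of cross-cuts and proves that maximal elements exist. One then excludes two kinds of infinite chains by building trapping regions, and applies a plane separation theorem to obtain a suitable arc. A Jordan curve argument with three such arcs finishes the proof.

The remaining case of Theorem B is treated in [KT14] using the Brown–Kister theorem [BK84] and the realization of extremal rotation vectors by ergodic measures [MZ89].

### What is new

The main contribution is the proof of the triple boundary lemma in Section 2. It replaces the whole cross-cut analysis by one identity between circle-valued functions, equation (2). No cross-cuts, maximal elements or connecting arcs are constructed. The same proof gives a sharp version of the lemma in every genus (Section 6).

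The remaining case of Theorem B is also proved directly, without invariant measures or an appeal to [BK84].

Several ideas are borrowed. The statement of Lemma 1, the use of orientation as the obstruction, and the counting of translates in Section 4 come from [KLT19]. The outline of the deduction of Theorem A from Theorem B comes from [KT14].

No theorem of dynamics is quoted. We use Tietze's extension theorem, Brouwer's fixed point theorem, covering spaces and textbook surface topology. The last includes the Schoenflies theorem, mod 2 intersection numbers, and the fact that a null-homotopic Jordan curve bounds a closed disk [Ep66].

## 2. The triple boundary lemma

Recall that *among three pairwise disjoint open subsets of a Klein bottle $K$, at least one is orientable*. Otherwise each would contain a one-sided simple closed curve. The mod 2 intersection matrix of these three curves would be the identity, so they would be linearly independent in $H_1(K;\mathbb Z/2)\cong(\mathbb Z/2)^2$.

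**Lemma 1.** *Let $F$ be an orientation-preserving homeomorphism of $S^2$, and let $B$ be a closed disk with $B\cap F(B)=\emptyset$. Then $B$ cannot meet three pairwise disjoint invariant disks on each of which $F$ is nonwandering.*

*Proof.* Suppose that $B$ meets three such disks $U_1,U_2,U_3$.

**Step 1: a sign.** Let $A$ be the closed annulus $S^2\setminus\operatorname{int}(B\cup F(B))$. Identify each $z\in\partial B$ with $F(z)$, and let $q:A\to K$ be the quotient map. Direct $\partial B$ so that $A$ lies on its right. Since $F$ preserves orientation, $A$ also lies on the right of $F(\partial B)$. The orientations inherited from $S^2$ therefore disagree across the seam $q(\partial B)$, and $K$ is a Klein bottle.

By invariance, each $U_j\cap A$ is a union of fibres of $q$. So the sets $q(U_j\cap A)$ are open and pairwise disjoint, and one of them, say $q(U\cap A)$, can be oriented. Comparing this orientation with that of $S^2$ gives a locally constant function $s:U\cap A\to\{\pm1\}$. It changes sign across the seam: $s\circ F=-s$ on $U\cap\partial B$.

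By Tietze's theorem, extend $s|_{U\cap\partial B}$ continuously to $U\cap B$, with values in $[-1,1]$. Then define $s$ on $U\cap F(B)$ by requiring
$$s\circ F=-s\quad\text{on }U\cap B.\tag{1}$$
The definitions agree on overlaps, so $s:U\to[-1,1]$ is continuous.

**Step 2: a logarithm.** Put $u=e^{i\pi s}$ on $U\cap B$ and $u=-1$ on $U\setminus B$. This function is continuous, because $s=\pm1$ on $U\cap\partial B$. For every $z\in U$,
$$\frac{u(z)}{u(F^{-1}z)}=-e^{i\pi s(z)}.\tag{2}$$
Indeed:

- if $z\in B$, the numerator is $e^{i\pi s(z)}$ and the denominator is $-1$;
- if $z\in F(B)$, the numerator is $-1$ and the denominator is $e^{-i\pi s(z)}$, by (1);
- otherwise, both sides of (2) equal $1$.

Since $U$ is simply connected, $u=e^{i\pi h}$ for a continuous $h:U\to\mathbb R$. Since $U$ is connected, (2) gives
$$h-h\circ F^{-1}=s+m\tag{3}$$
for a constant odd integer $m$.

**Step 3: recurrence.** As $|s|\le1\le|m|$, equation (3) shows that $h\circ F\ge h$ everywhere or $h\circ F\le h$ everywhere. Assume the former; the other case is symmetric.

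For any $c\in\mathbb R$, all forward iterates of the open set $\{h<c<h\circ F\}$ lie in $\{h>c\}$, and hence miss it. Since $F|_U$ is nonwandering, this set is empty. Thus $h\circ F=h$, and $s$ is the nonzero constant $-m$. This contradicts (1), since $U\cap B\neq\emptyset$. ∎

## 3. Widths and fillings

In this section $f$ is any homeomorphism of $\mathbb T^2$ homotopic to the identity. Both lemmas are routine, and we prove them for completeness.

Let $\gamma$ be a loop in $\mathbb T^2$ with class $v=(v_1,v_2)\in\mathbb Z^2\setminus\{0\}$. Let $\tilde\gamma$ be a compact path lifting it, and write $v^\perp=(-v_2,v_1)$. To $\gamma$ we associate
$$\Gamma=\tilde\gamma+\mathbb Zv,\qquad \Gamma_j=\Gamma+jv^\perp\ \ (j\in\mathbb Z),\qquad P(z)=\frac{\langle z,v^\perp\rangle}{|v|^2},\qquad C=\max_\Gamma|P|.$$
The *width* of $X\subset\mathbb R^2$ is the diameter of $P(X)$.

If $\Gamma$ lies in a strip $\{a\le P\le b\}$, it runs from one end of the strip to the other. It therefore meets every path from $\{P<a\}$ to $\{P>b\}$. The same holds for each $\Gamma_j$, and for each $F^n(\Gamma)$ when $F$ is a lift of $f$.

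**Lemma 2.**

- (a) *A path-connected set that meets $\Gamma_j$ for at most $N$ values of $j$ has width at most $N+2C+1$.*
- (b) *If a lift $F$ has a bounded orbit and the sets $F^n(\Gamma)$, $n\in\mathbb Z$, have uniformly bounded width, then $f$ is annular.*

*Proof.* (a) If $P$ takes values $a<b$ on the set, then the set meets $\Gamma_j$ for every integer $j$ with $a+C<j<b-C$. There are at least $b-a-2C-1$ such integers.

(b) Choose $L\ge C$ and numbers $c_n$ with $|P-c_n|\le L$ on $F^n(\Gamma)$. The set $F^n(\{P>L\})$ is path-connected and misses $F^n(\Gamma)$. Moreover $P$ is unbounded above on it, since $F^n-\mathrm{id}$ is bounded. Hence $P\ge c_n-L$ on this set.

The function $d_n(z)=P(F^n(z)-z)$ is $\mathbb Z^2$-periodic, and every point has an integer translate in $\{L<P\le L+1\}$. So $d_n\ge c_n-2L-1$ everywhere. Symmetrically, $d_n\le c_n+2L+1$. If $z_0$ has a bounded orbit, we get the uniform bound
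$$|d_n(z)|\le\sup_{j\in\mathbb Z}|d_j(z_0)|+4L+2.\qquad∎$$

Call an open subset of $\mathbb T^2$ *filled* if all its components are disks.

**Lemma 3.**

- (a) *Every inessential invariant open set $W$ lies in a filled invariant open set $W^*$.*
- (b) *The complement of a filled open set is nonempty and connected.*

*Proof.* (a) If $D$ is a closed disk with $\partial D\subset W$, then $W\cup D$ is open and inessential. Indeed, a loop in $W\cup D$ that is not contained in $D$ has only finitely many excursions into $\operatorname{int}D$ that meet the compact set $D\setminus W$. Each can be homotoped into $\partial D$ with its endpoints fixed, which gives a loop in $W$.

Let $W^+$ be the union of $W$ and all such closed disks. It is open and invariant. It is also inessential, because a loop in $W^+$ is covered by $W$ and finitely many of the disks, and these can be added one at a time.

The increasing union $W^*=W\cup W^+\cup W^{++}\cup\cdots$ is open and invariant. A Jordan curve in $W^*$ lies in some stage, so it bounds a closed disk, which lies in the next stage. Hence the components of $W^*$ are simply connected, and so they are disks.

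(b) Let $V$ be filled. Its complement is nonempty because $\mathbb T^2$ is not a disk. Suppose the complement is a disjoint union of nonempty compact sets $E_0$ and $E_1$. Choose a continuous $\psi:\mathbb T^2\to[0,1]$ equal to $0$ on $E_0$ and $1$ on $E_1$.

The compact set $\psi^{-1}(1/2)\subset V$ meets finitely many components of $V$, each in a compact set. So it is covered by finitely many pairwise disjoint closed disks contained in $V$. The complement of these disks is connected. Yet on it $\psi$ takes the values $0$ and $1$ and omits $1/2$, a contradiction. ∎

## 4. Proof of Theorem B

Let $W=\mathbb T^2\setminus\operatorname{Fix}(f)$, an invariant open set. Let $r$ be the rank of the subgroup of $\mathbb Z^2$ generated by the classes of the loops in $W$.

### If $r=2$, then (i) holds and (ii) fails

Statement (ii) fails because $W$ is not inessential.

Let $\gamma$ be a loop in $W$ of class $v\ne0$. Cover $\tilde\gamma$ by closed round disks $B_1,\dots,B_N$ so small that $f(\pi B_i)\cap\pi B_i=\emptyset$.

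Let $U$ be an invariant disk and $\tilde U$ a component of $\pi^{-1}(U)$. Choose the lift $F$ with $F(\tilde U)=\tilde U$. The integer translates of $\tilde U$ are pairwise disjoint $F$-invariant disks. On each of them $F$ is conjugate to $f|_U$, and hence is nonwandering. By Lemma 1, applied on $\mathbb R^2\cup\{\infty\}$, each $B_i$ meets at most two translates. So $\tilde\gamma$ meets at most $2N$ of them.

If $\tilde U$ meets $\Gamma_j$, then $\tilde U-jv^\perp-lv$ meets $\tilde\gamma$ for some $l\in\mathbb Z$. Different values of $j$ give different translates. By Lemma 2(a), $\tilde U$ has width at most $2N+2C+1$, a bound independent of $U$. Applying this to two loops in $W$ with linearly independent classes proves (i).

### The case $r=1$ is impossible

Let $\gamma$ be a loop in $W$ of class $v\neq0$. Suppose a component of $\pi^{-1}(W)$ meets both $\Gamma_i$ and $\Gamma_j$ with $i\ne j$. Then it contains both, so $W$ contains a loop of class $(j-i)v^\perp$, contrary to $r=1$.

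By Lemma 2(a), every component of $\pi^{-1}(W)$ therefore has width at most $2C+2$. Since $W\ne\mathbb T^2$, some lift $F$ has a fixed point. Each $F^n(\Gamma)$ lies in a component of $\pi^{-1}(W)$. By Lemma 2(b), $f$ is annular, contrary to the hypothesis.

### If $r=0$, then (ii) holds and (i) fails

Here $W$ is inessential, so $\operatorname{Fix}(f)$ is fully essential. By Lemma 3, $\mathbb T^2\setminus W^*$ is a nonempty connected set of fixed points. The displacement $\varphi=F-\mathrm{id}$ of a lift descends to a continuous function on $\mathbb T^2$. On this connected set it takes values in $\mathbb Z^2$, so it is constant there. Choose $F$ so that $\varphi=0$ outside $\pi^{-1}(W^*)$.

*Every component $\tilde U$ of $\pi^{-1}(W^*)$ is $F$-invariant.* Fix $y\in\tilde U$. Since $\varphi$ vanishes on $\partial\tilde U$, the bounded map
$$z\mapsto y-\mathbf 1_{\tilde U}(z)\,\varphi(z)$$
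is continuous on $\mathbb R^2$. By Brouwer's theorem it has a fixed point $z$. If $z\notin\tilde U$, then $z=y\in\tilde U$, which is absurd. So $z\in\tilde U$ and $F(z)=y$. As $F$ permutes the components, $F(\tilde U)=\tilde U$.

If (i) held, every $F$-orbit would now have diameter at most $M$, and $f$ would be annular. So (i) fails.

It remains to show that $f$ is irrotational. Fix $\varepsilon>0$ and let $E=\{z\in\mathbb R^2:|\varphi(z)|\ge\varepsilon\}$. The compact set $\pi(E)\subset W^*$ meets finitely many components of $W^*$, each in a compact set. These components are disks, so they lift homeomorphically. Hence there is $R$ such that $\operatorname{diam}(E\cap\tilde U)\le R$ for every $\tilde U$.

Consider an orbit segment $z,\dots,F^n(z)$ with $z$ not fixed. It stays in a single $\tilde U$. Its first and last points in $E$, if there are any, are at most $R$ apart. The step following the last one has length at most $\|\varphi\|_\infty$. All steps before the first visit, and all later steps, have length less than $\varepsilon$. Thus
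$$|F^n(z)-z|\le R+\|\varphi\|_\infty+n\varepsilon\qquad(z\in\mathbb R^2,\ n\ge1).$$
Since $\varepsilon$ is arbitrary, $f$ is irrotational. ∎

## 5. Proof of Theorem A

First, every power $f^k$, $k\ge1$, is nonwandering. Given a nonempty open set $V_0$, choose successively $n_j\ge1$ with $V_{j+1}=V_j\cap f^{-n_j}(V_j)\ne\emptyset$. A point of $V_k$ visits $V_0$ at $k+1$ distinct times, and two of these times are congruent modulo $k$.

Assume that alternatives 1 and 2 fail. For each $k\ge1$, Theorem B applied to $f^k$ gives $M_k$ such that
$$\mathcal D(U)<M_k\quad\text{for every disk }U\text{ with }f^k(U)=U.\tag{4}$$
Let $I$ be the union of all periodic disks. It is open and invariant.

*The set $I$ is inessential.* Suppose it contains a loop $\gamma$ of class $v\neq0$. Divide $\gamma$ into finitely many paths, say $p$, each contained in a periodic disk. Let $k$ be a common period of these disks. Choose a lift $G$ of $f^k$ that preserves a lift of one of them. By (4), $G$ has a bounded orbit.

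For each $n\in\mathbb Z$, the path $G^n(\tilde\gamma)$ consists of $p$ pieces, each contained in a lift of an $f^k$-invariant disk. So its diameter is at most $pM_k$, and $G^n(\Gamma)=G^n(\tilde\gamma)+\mathbb Zv$ has width at most $pM_k$. By Lemma 2(b), $f^k$ is annular, a contradiction.

It follows that $I\subset\operatorname{Ine}(f)$. Conversely, let $W$ be any inessential invariant open set. The components of $W^*$ are disks permuted by $f$, and they are periodic because $f$ is nonwandering. Hence
$$W\subset W^*\subset I.$$
This shows that $\operatorname{Ine}(f)=I$. Taking $W=I$ gives $I=I^*$.

So the components of $\operatorname{Ine}(f)$ are periodic disks, and they satisfy (4). The complement $\operatorname{Ess}(f)$ is fully essential because $I$ is inessential. It is nonempty and connected by Lemma 3(b). This is alternative 3. ∎

## 6. A complement: Lemma 1 in every genus

The following statement is not needed above. It makes no assumption on the isotopy class.

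**Proposition 4.** *Let $F$ be an orientation-preserving homeomorphism of a closed connected oriented surface $S$ of genus $g$. A closed disk $B$ with $B\cap F(B)=\emptyset$ meets at most $2g+2$ pairwise disjoint invariant disks on which $F$ is nonwandering. The bound is attained for every $g$.*

*Proof.* The gluing in Step 1 of Lemma 1 now gives a closed connected surface $K$ with Euler characteristic $-2g$. Thus $H_1(K;\mathbb Z/2)$ has dimension $2g+2$, and among any $2g+3$ pairwise disjoint open subsets of $K$, one is orientable. The rest of the proof is unchanged.

For sharpness, let $F$ be the deck involution of a double cover $S\to S^2$ branched over $2g+2$ points. Small disjoint round disks about the branch points lift to $2g+2$ disjoint invariant disks. Take a closed disk in $S^2$ that meets all the small disks and contains no branch point. Either of its two lifts serves as $B$. ∎
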